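\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{prop}{\bf Proposition}
\newtheorem{cor}{\bf Corollary}
\newtheorem{thm}{\bf Theorem}

\begin{document}

\title{The Seidel--Stern theorem for branched continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a branched continued fraction with positive elements diverges if and only if its tree carries a flow of finite energy. The question whether divergence of the series of minimal partial denominators forces convergence is answered in the negative, and the series which has to replace it is found. We also extend Van Vleck's theorem and characterize essential selfadjointness of Jacobi matrices with zero diagonal on trees.
\end{abstract}
\maketitle

\section{Introduction}
This paper is devoted to convergence of branched continued fractions with positive elements. They generalize the ordinary continued fractions
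\begin{equation}\label{ord}
b_0+\cfrac{1}{b_1+\cfrac{1}{b_2+\cdots}},\qquad b_k>0.
\end{equation}
By the theorem of Seidel and Stern the fraction (\ref{ord}) converges if and only if $\sum b_k=\infty.$ Much of the analytic theory rests on this fact. It leads to Van Vleck's theorem on complex $b_k$ lying in a sector. It also says when the Jacobi matrix with zero diagonal and the off-diagonal entries $(b_{k-1}b_k)^{-1/2}$ is essentially selfadjoint. The classical theory can be found in \cite{jt}.

Branched continued fractions were introduced by Skorobogatko \cite{sk} as a counterpart of (\ref{ord}) for functions of several variables. The fraction with $N$ branches has the form
\begin{equation}\label{bcf}
b_0+\sum_{i_1=1}^N\cfrac{1}{b_{i_1}+\displaystyle\sum_{i_2=1}^N\cfrac{1}{b_{i_1i_2}+\cdots}}\ .
\end{equation}
Let $\alpha_k$ and $\beta_k$ be the smallest and the largest of the positive numbers $b_{i_1\ldots i_k}.$ It is known that (\ref{bcf}) diverges if $\sum\beta_k<\infty$ and converges if $\sum\alpha_k\alpha_{k+1}=\infty.$ These and other conditions, some of them both necessary and sufficient, belong to the theory developed by Bodnar \cite{bod}. The direct analog of the Seidel--Stern theorem, however, remained open (see \cite{bb}):
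\begin{equation}\label{question}
\text{does }\ \sum_{k}\alpha_k=\infty\ \text{ imply convergence of (\ref{bcf})?}
\end{equation}
Bodnar and Bilanyk \cite{bb} obtained a criterion of Seidel's type for the fractions of special form, in which the indices satisfy $i_1\ge i_2\ge\ldots.$

Our purpose is to solve the convergence problem for all fractions (\ref{bcf}), and in fact for fractions built on any locally finite tree. We attach an energy to every unit flow from the root to infinity. The fraction diverges if and only if some flow has finite energy (Theorem 1). For $N=1$ there is only one flow and its energy is $\sum b_k.$ In form the result resembles the criterion of T.~Lyons \cite{ly} for transience of random walks, but here the energy involves alternating products of the values of the flow. It yields the best possible convergence test by lower bounds on the elements (Theorem 2).

In Section 4 we show that the answer to (\ref{question}) is negative for every $N\ge2$ (Proposition 1). More generally, the implication is true on a given tree if and only if the tree has countably many infinite paths (Theorem 3). This explains why the fractions of special form behave differently. Then we find the correct series. Set
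\begin{equation}\label{sigma}
\sigma_k=\sum_{j-k\ {\rm even}}\alpha_jN^{-|j-k|/2},\qquad \tau_k=\sum_{j-k\ {\rm odd}}\alpha_jN^{-|j-k|/2}.
\end{equation}
The minima $\alpha_k$ force convergence if and only if $\sum\alpha_kN^{-k/2}=\infty$ or
$$\sum_k\alpha_k\sqrt{\tau_k/\sigma_k}=\infty$$
(Theorem 4). In Section 5 we extend Van Vleck's theorem, in both directions, to branched fractions (Theorem 5).

Section 6 concerns Jacobi matrices with zero diagonal on trees, in particular adjacency operators. These need not be essentially selfadjoint \cite{mu}. Aomoto \cite{ao} described the problem in terms of the limit point and limit circle cases, and spherically symmetric matrices were reduced to classical ones in \cite{ksz} and \cite{gs}. For trees with one end Szwarc \cite[Theorem 4]{sz} proved that the lack of essential selfadjointness passes to the restriction of the matrix to an infinite path. We give a necessary and sufficient condition for an arbitrary tree (Theorem 6). The proof of Theorem 1 uses a device from \cite[Lemma 4 and Theorem 4]{sz}: after a change of signs, a formal eigenfunction for the eigenvalue $i$ satisfies a recurrence with positive coefficients, and can be compared with a solution for the eigenvalue $0.$

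\section{Definitions and preliminary facts}
Let $T$ be a locally finite tree with root $o.$ The distance $|x|$ from $o$ will be called the level of $x.$ Every vertex $x\neq o$ has a unique neighbor $x'$ on level $|x|-1,$ and we call $x$ a successor of $x'.$ A vertex may have no successors. It is convenient to adjoin an extra vertex $o',$ which does not belong to $T.$ By $T_x$ we denote the set consisting of $x$ and all its descendants. A {\it subtree} is a connected set containing $o.$ A {\it ray} is an infinite path $x_0=o,x_1,x_2,\ldots$ with $|x_k|=k.$

Fix positive numbers $b_x,$ $x\in T.$ For $|x|\le n$ define
\begin{equation}\label{Q}
Q_n(x)=\begin{cases} b_x, & |x|=n,\\ b_x+\displaystyle\sum_{y'=x}\frac1{Q_n(y)}, & |x|<n.\end{cases}
\end{equation}
The numbers $Q_n(o)$ are the approximants of the branched continued fraction with the elements $b_x.$ The fraction {\it converges} if $Q_n(o)$ has a finite limit. The {\it tail} at $x$ converges if $Q_n(x)$ has a finite limit. When every vertex has $N$ successors we obtain (\ref{bcf}).

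\medskip
\noindent{\bf Remark.} Positive partial numerators $a_y,$ in place of the ones in (\ref{Q}), give nothing new. Set $r_o=1$ and $r_y=(a_yr_{y'})^{-1}.$ Then the numbers $r_xQ_n(x)$ satisfy (\ref{Q}) with the elements $r_xb_x.$
\medskip

The first lemma is well known.

\begin{lemma}
The numbers $Q_n(x)$ with $n-|x|$ even increase to a limit $Q^-(x),$ and those with $n-|x|$ odd decrease to a limit $Q^+(x).$ We have $b_x\le Q^-(x)\le Q^+(x)<\infty.$ The fraction converges if and only if all its tails converge.
\end{lemma}
\begin{proof}
Let $m\ge n\ge|x|.$ The number $Q_m(x)$ is a function of the values $Q_m(y),$ $|y|=n,$ which is nondecreasing if $n-|x|$ is even and nonincreasing otherwise. The same function gives $Q_n(x)$ when these values are replaced by $b_y\le Q_m(y).$ Hence $Q_m(x)\ge Q_n(x)$ in the first case and $Q_m(x)\le Q_n(x)$ in the second. This proves the statements about the limits. By (\ref{Q}) we get
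$$Q^+(x)-Q^-(x)=\sum_{y'=x}\left(\frac1{Q^-(y)}-\frac1{Q^+(y)}\right).$$
All terms are nonnegative. So the tail at $x$ converges if and only if the tails at all its successors do.
\end{proof}

We are going to work with the linear equation
\begin{equation}\label{eq}
f(x')=b_xf(x)+\sum_{y'=x}f(y),\qquad x\in T,
\end{equation}
for functions on $T\cup\{o'\}.$ Define
$$g_n(o')=1,\qquad g_n(x)=\begin{cases} g_n(x')/Q_n(x), & |x|\le n,\\ 0, & |x|>n.\end{cases}$$
By (\ref{Q}) the function $g_n$ satisfies (\ref{eq}) for $|x|\le n.$ In view of Lemma 1 the pointwise limits
$$g=\lim_{n\to\infty}g_{2n},\qquad h=\lim_{n\to\infty}g_{2n+1}$$
exist and are positive solutions of (\ref{eq}) on the whole tree. Moreover $g(o)=1/Q^-(o)$ and $h(o)=1/Q^+(o).$ If the fraction converges then $g=h.$

\begin{lemma}
Let $f_1$ and $f_2$ satisfy (\ref{eq}) at every vertex of a finite subtree $S.$ Set $M(x)=f_1(x')f_2(x)$ for $|x|$ even and $M(x)=f_1(x)f_2(x')$ for $|x|$ odd. Then
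$$\sum_{x\in S}b_xf_1(x)f_2(x)+\sum_{y\notin S,\ y'\in S}M(y)=f_1(o')f_2(o).$$
\end{lemma}
\begin{proof}
Let $x\in S.$ Apply (\ref{eq}) to $f_1$ if $|x|$ is even and to $f_2$ if $|x|$ is odd. In both cases we obtain
$$M(x)=b_xf_1(x)f_2(x)+\sum_{y'=x}M(y).$$
It remains to sum over $x\in S.$
\end{proof}

For a subtree $S$ and $x\in S$ let
\begin{equation}\label{side}
b_x^S=b_x+\sum_{y'=x,\ y\notin S}\frac1{Q^+(y)}.
\end{equation}
Thus the tails which leave $S$ at $x$ are absorbed into the element $b_x.$ Observe that $1/Q^+(y)\le1/b_y.$

\begin{lemma}
For any subtree $S$ and for $f=g$ or $f=h$ we have
$$\sum_{x\in S}b_x^Sf(x)^2\le \frac1{b_o}.$$
\end{lemma}
\begin{proof}
Apply Lemma 2 to $f_1=f_2=f$ and to the set of vertices of $S$ on the levels at most $n.$ We have $M(y)=f(y')f(y)\ge f(y')^2/Q^+(y)>0.$ On discarding the terms $M(y)$ with $y\in S$ we get
$$\sum_{x\in S,\ |x|\le n}b_x^Sf(x)^2\le f(o)\le\frac1{b_o}.$$
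Now let $n\to\infty.$
\end{proof}

A {\it flow} is a nonnegative function $\theta$ on $T$ such that
$$\theta(o)=1,\qquad \theta(x)=\sum_{y'=x}\theta(y),\quad x\in T.$$
Its support $S=\{x:\theta(x)>0\}$ is a subtree in which every vertex has a successor. The values of $\theta$ on each level add up to $1.$ With a flow we associate the positive function $u$ on $S\cup\{o'\}$ defined by
$$u(o')=1,\qquad u(x)u(x')=\theta(x).$$
Explicitly, if $x_0,\ldots,x_n$ is the path from $o$ to $x\in S,$ then
$$u(x)=\frac{\theta(x_n)\theta(x_{n-2})\cdots}{\theta(x_{n-1})\theta(x_{n-3})\cdots}.$$
The {\it energy} of the flow is the number
$$\mathcal E(\theta)=\sum_{x\in S}b_x^S\,u(x)^2.$$
We will also use $w(x)=u(x)/u(x')$ for $x\in S,$ and $p(x)=\theta(x)/\theta(x')$ for $x\in S\setminus\{o\}.$ The numbers $p(y),$ where $y$ runs over the successors of $x$ in $S,$ add up to $1.$ Furthermore $w(o)=1$ and
\begin{equation}\label{w}
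u(x)^2=\theta(x)w(x),\qquad w(x)w(x')=p(x).
\end{equation}
Hence
\begin{equation}\label{wp}
w(x)=\frac{p(x_n)p(x_{n-2})\cdots}{p(x_{n-1})p(x_{n-3})\cdots}\ge p(x_1)p(x_2)\cdots p(x_n)=\theta(x).
\end{equation}

\section{Flows and divergence}
Let $\theta$ be a flow of finite energy. For $x\in S$ define $A(x)$ and $B(x)$ by
$$\theta(x)A(x)=\sum_{\substack{z\in T_x\cap S\\ |z|-|x|\ {\rm even}}}b_z^Su(z)^2,\qquad
\theta(x)B(x)=\sum_{\substack{z\in T_x\cap S\\ |z|-|x|\ {\rm odd}}}b_z^Su(z)^2.$$
These numbers are positive and finite.

\begin{lemma}
For $x\in S$ we have
$$w(x)Q^-(x)\le A(x),\qquad w(x)Q^+(x)\ge \frac1{B(x)}.$$
\end{lemma}
\begin{proof}
Below $y$ runs over the successors of $x$ in $S.$ By (\ref{w}) we have
$$A(x)=b_x^Sw(x)+\sum_yp(y)B(y),\qquad B(x)=\sum_yp(y)A(y).$$
Fix $n$ and set $X(x)=w(x)Q_n(x).$ Then $w(x)/Q_n(y)=p(y)/X(y).$ It suffices to show that $X(x)\le A(x)$ when $n-|x|$ is even, and $X(x)\ge1/B(x)$ when it is odd. We use downward induction on $|x|.$ For $|x|=n$ we have $X(x)=b_xw(x)\le A(x).$

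Let $n-|x|$ be odd. By (\ref{Q}), the induction hypothesis and convexity of $1/t$ we get
$$X(x)\ge\sum_y\frac{p(y)}{X(y)}\ge\sum_y\frac{p(y)}{A(y)}\ge\frac1{B(x)}.$$
Let $n-|x|$ be even and positive. Lemma 1 gives $Q_n(z)\ge Q^+(z)$ for every successor $z$ of $x,$ in particular for those outside $S.$ Therefore
$$X(x)\le b_x^Sw(x)+\sum_y\frac{p(y)}{X(y)}\le b_x^Sw(x)+\sum_yp(y)B(y)=A(x).$$
\end{proof}

\begin{thm}
A branched continued fraction with positive elements diverges if and only if there is a flow $\theta$ with $\mathcal E(\theta)<\infty.$ In that case
\begin{equation}\label{inf}
\inf_{x\in T}\frac{Q^-(x)}{Q^+(x)}=0.
\end{equation}
\end{thm}
\begin{proof}
Assume $\mathcal E(\theta)<\infty.$ Then
$$\sum_{x\in S,\ |x|=k}\theta(x)[A(x)+B(x)]=\sum_{z\in S,\ |z|\ge k}b_z^Su(z)^2\longrightarrow0$$
as $k\to\infty.$ The left hand side is an average of $A+B,$ so the infimum of $A+B$ is zero. Lemma 4 gives $Q^-(x)/Q^+(x)\le A(x)B(x),$ and (\ref{inf}) follows. Thus some tail diverges, and by Lemma 1 so does the fraction.

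Conversely, assume the fraction diverges. Set $d(o')=0$ and
$$d(x)=(-1)^{|x|}[g(x)-h(x)],\qquad x\in T.$$
Then $d(o)>0.$ Since $g-h$ satisfies (\ref{eq}), we obtain
$$\sum_{y'=x}d(y)=d(x')+b_xd(x).$$
Let $S$ consist of the vertices $x$ such that $d$ is positive on the whole path from $o$ to $x.$ If $x\in S,$ then $d\le0$ at the successors of $x$ outside $S.$ Hence
\begin{equation}\label{D}
D(x):=\sum_{y'=x,\ y\in S}d(y)\ge d(x')+b_xd(x)>0,\qquad x\in S.
\end{equation}
Define $u$ on $S\cup\{o'\}$ by $u(o')=u(o)=1$ and
$$u(y)=u(x')\,\frac{d(y)}{D(x)},\qquad y\in S,\ y'=x.$$
The values of $u$ at the successors of $x$ in $S$ add up to $u(x').$ Therefore $\theta(x)=u(x)u(x'),$ extended by zero, is a flow with support $S,$ and $u$ is the function associated with it.

Let $C=\max(1,b_o^{-1})/d(o).$ We claim that $u\le Cd$ on $S.$ This is clear at $o,$ and on level $1$ it follows from $D(o)\ge b_od(o).$ If $y'=x\ne o,$ then (\ref{D}) gives
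$$\frac{u(y)}{d(y)}=\frac{u(x')}{D(x)}\le\frac{u(x')}{d(x')},$$
so the claim follows by induction. As $g$ and $h$ are positive, we have $d^2\le g^2+h^2.$ By Lemma 3 we conclude that $\mathcal E(\theta)\le2C^2/b_o.$
\end{proof}

\noindent{\bf Remark.} If $T$ is a ray, then $\theta\equiv1$ is the only flow and $u\equiv1.$ Thus we recover the Seidel--Stern theorem. In general $b_x^S$ cannot be replaced by $b_x.$ Indeed, take a ray with summable elements and attach to each of its vertices a new vertex with the element $1.$ The only flow satisfies $\sum b_xu(x)^2<\infty.$ Yet the fraction converges, as it reduces to (\ref{ord}) with elements greater than $1.$

\begin{cor}
Assume $C^{-1}b_x\le\tilde b_x\le Cb_x$ for a constant $C$ and all $x\in T.$ Then the fractions with the elements $b_x$ and $\tilde b_x$ converge or diverge simultaneously.
\end{cor}
\begin{proof}
By induction (\ref{Q}) gives $C^{-1}Q_n\le\tilde Q_n\le CQ_n.$ Hence the two energies of any flow differ at most by the factor $C.$
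\end{proof}

The tails occurring in (\ref{side}) disappear when we ask which lower bounds guarantee convergence.

\begin{thm}
Let $\alpha_x\ge0$ for $x\in T.$ All fractions with positive elements $b_x\ge\alpha_x$ converge if and only if
\begin{equation}\label{lower}
\sum_{x\in S}\alpha_xu(x)^2=\infty
\end{equation}
for every flow.
\end{thm}
\begin{proof}
Sufficiency follows from Theorem 1, since $b_x^S\ge\alpha_x.$ Assume the sum in (\ref{lower}) is finite for a flow $\theta.$ For $x\in S$ let $b_x=\alpha_x$ if $\alpha_x>0.$ At the other vertices of $S$ choose $b_x>0$ so small that $\sum_{x\in S}b_xu(x)^2<\infty.$ Outside $S$ choose $b_y>\alpha_y$ so large that
$$\sum_{y\notin S,\ y'\in S}\frac{u(y')^2}{b_y}<\infty.$$
Then $\mathcal E(\theta)<\infty$ and the fraction diverges.
\end{proof}

\section{The series of minima}
We begin with an explicit answer to the question (\ref{question}).

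\begin{prop}
Let $N\ge2.$ In (\ref{bcf}) set $b_{i_1\ldots i_k}=N^{-k}$ if $k$ is odd and $i_k=1,$ and let all other elements be equal to $1.$ Then $\sum\alpha_k=\infty,$ but the fraction diverges.
\end{prop}
\begin{proof}
We have $\alpha_k=1$ for even $k.$ Consider the flow which passes from a vertex on an even level to its first successor only, and from a vertex on an odd level to all $N$ successors in equal parts. By (\ref{wp}) we have $w=N^{-j}$ on level $2j$ and $w=N^j$ on level $2j+1.$ Moreover $b_x^S\le N$ on the even levels and $b_x^S=N^{-2j-1}$ on level $2j+1.$ By (\ref{w}) we get
$$\mathcal E(\theta)\le\sum_{j=0}^\infty\left(N^{1-j}+N^{-j-1}\right)<\infty.$$
\end{proof}

The next theorem describes the trees on which no such example exists.

\begin{thm}
Let $T$ be infinite and let $\alpha_k=\min\{b_x:|x|=k\}.$
\begin{enumerate}
\item[(i)] Assume $T$ has countably many rays. Then the fraction diverges if and only if there is a ray $\{x_k\}$ such that
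\begin{equation}\label{ray}
\sum_{k=0}^\infty\Bigl(b_{x_k}+\sum_{y'=x_k,\ y\ne x_{k+1}}\frac1{Q^+(y)}\Bigr)<\infty.
\end{equation}
In particular $\sum\alpha_k=\infty$ implies convergence.
\item[(ii)] If $T$ has uncountably many rays, there is a divergent fraction on $T$ with positive elements and $\sum\alpha_k=\infty.$
\end{enumerate}
\end{thm}
\begin{proof}
(i) The indicator function of a ray is a flow, and its energy is the sum in (\ref{ray}). So this condition implies divergence.

Assume the fraction diverges and let $\mathcal E(\theta)<\infty.$ There is a probability measure on the set of rays which gives the mass $\theta(x)$ to the rays passing through $x.$ Since the set is countable, this measure has an atom. Thus there is a ray with $\theta(x_k)\ge c>0$ for all $k.$ By (\ref{w}) and (\ref{wp}) we have $u(x_k)\ge c.$ Hence $\sum b_{x_k}^S<\infty.$ It remains to estimate the terms of (\ref{ray}) with $y\in S.$ For them Lemma 4 and (\ref{w}) give
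$$\frac1{Q^+(y)}\le w(y)B(y)=\frac{\theta(y)B(y)}{u(x_k)^2}\le\frac1{c^2}\sum_{z\in T_y\cap S}b_z^Su(z)^2.$$
The sets $T_y$ are disjoint, so these terms add up to at most $c^{-2}\mathcal E(\theta).$

(ii) Call a vertex {\it large} if uncountably many rays pass through it. A large vertex has a large successor. Call it a {\it fork} if it has at least two. For every large $x$ the set $T_x$ contains a fork. Otherwise the large vertices of $T_x$ would form a single path. Every ray through $x$ which leaves this path would pass through one of countably many vertices that are not large, and $x$ would not be large.

There are a large vertex $v$ and $\varepsilon\in\{0,1\}$ such that for every large $x\in T_v$ the set $T_x$ contains a fork on a level congruent to $\varepsilon$ modulo $2.$ Indeed, if $v=o$ and $\varepsilon=0$ do not work, then some large $v$ has no forks on even levels in $T_v,$ and we take $\varepsilon=1.$

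We construct a flow supported on large vertices. First send the whole flow from $o$ to $v,$ and set $k_0=|v|.$ Assume the flow is defined up to level $k_{m-1}.$ From each vertex of its support on this level lead it along a path to a fork on a level congruent to $\varepsilon.$ There split it equally between two large successors. Then continue without splitting to a common level $k_m$ congruent to $\varepsilon+1.$ By (\ref{wp}) we have $w=2^{-m}$ on level $k_m$ for $m\ge1.$ Hence the values of $u^2$ on this level add up to $2^{-m}.$ Apply Theorem 2 with $\alpha_x=1$ on the levels $k_1,k_2,\ldots$ and $\alpha_x=0$ elsewhere.
\end{proof}

\noindent{\bf Remark.} For fractions of special form the rays are the nonincreasing sequences with terms in $\{1,\ldots,N\}.$ So part (i) applies. This is the case treated in \cite{bb}.
\medskip

To find the correct test we first reduce the problem to one dimension.

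\begin{lemma}
Assume every vertex on level $k$ has $n_k\ge1$ successors, and let $\alpha_k\ge0.$ There is a flow with $\sum_{x\in S}\alpha_{|x|}u(x)^2<\infty$ if and only if there is a positive sequence $t_k$ such that
\begin{equation}\label{adm}
\frac1{n_k}\le t_kt_{k+1}\le1,\qquad k\ge0,
\end{equation}
and $\sum\alpha_kt_k<\infty.$
\end{lemma}
\begin{proof}
Given a flow, define
$$\log t_k=\sum_{x\in S,\ |x|=k}\theta(x)\log w(x).$$
By (\ref{w}) we have
$$\log t_k+\log t_{k+1}=\sum_{x\in S,\ |x|=k}\theta(x)\sum_{y\in S,\ y'=x}p(y)\log p(y).$$
The inner sum lies between $-\log n_k$ and $0,$ which gives (\ref{adm}). By the inequality between the geometric and arithmetic means,
$$t_k\le\sum_{x\in S,\ |x|=k}\theta(x)w(x)=\sum_{x\in S,\ |x|=k}u(x)^2.$$
This proves one implication.

Conversely, let $t_k$ be given. On dividing the even terms by $t_0$ and multiplying the odd ones by $t_0,$ we may assume $t_0=1.$ We will choose integers $1\le m_k\le n_k$ so that the sequence defined by $s_0=1$ and $s_ks_{k+1}=1/m_k$ satisfies $\frac12\le s_k/t_k\le2.$ Assume this holds for some $k.$ By (\ref{adm}) the number $r=(s_kt_{k+1})^{-1}$ lies in $[\frac12,2n_k].$ Take $m_k=1$ if $r<1,$ $m_k=n_k$ if $r>n_k,$ and $m_k=\lfloor r\rfloor$ otherwise. Then $s_{k+1}/t_{k+1}=r/m_k$ lies in $[\frac12,2].$

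Consider the flow which splits equally among $m_k$ successors at every vertex of its support on level $k.$ By (\ref{w}) we have $w=s_k$ on level $k.$ So the values of $u^2$ on this level add up to $s_k\le2t_k.$
\end{proof}

We will also need an inequality of Hardy's type.

\begin{lemma}
Let $a_k>0$ and $c_k\ge0$ be summable sequences and let $y_k>0$ be a nondecreasing sequence, all indexed by a set of integers. Set
$$C_k=\sum_{i\le k}c_iy_i,\qquad R_k=\sum_{i\ge k}\frac{a_i}{y_i}.$$
Then
$$\sum_k\frac{a_k}{y_k}\sqrt{\frac{C_k}{R_k}}\le4\Bigl(\sum_ka_k\Bigr)^{1/2}\Bigl(\sum_kc_k\Bigr)^{1/2}.$$
\end{lemma}
\begin{proof}
For $m\in\mathbb Z$ let $I_m=\{k:2^m\le y_k<2^{m+1}\}.$ Denote by $\bar a_m$ and $\bar c_m$ the sums of $a_k$ and $c_k$ over $I_m.$ For $k\in I_m$ we have $C_k\le\sum_{l\le m}2^{l+1}\bar c_l.$ Let $r_k\le R_k$ be the sum of $a_i/y_i$ over $i\in I_m,$ $i\ge k.$ The intervals $(r_k-a_k/y_k,\,r_k),$ $k\in I_m,$ are disjoint and contained in $(0,2^{-m}\bar a_m).$ Hence
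$$\sum_{k\in I_m}\frac{a_k}{y_k\sqrt{R_k}}\le\int_0^{2^{-m}\bar a_m}\frac{ds}{\sqrt s}=2\sqrt{2^{-m}\bar a_m}.$$
Thus the sum in question does not exceed
$$2\sum_m\bar a_m^{1/2}\Bigl(\sum_{l\le m}2^{l-m+1}\bar c_l\Bigr)^{1/2}.$$
The Cauchy--Schwarz inequality gives the conclusion.
\end{proof}

\begin{thm}
Let $N\ge1$ and $\alpha_k>0$ for $k\ge0.$ Define $\sigma_k$ and $\tau_k$ by (\ref{sigma}). All fractions (\ref{bcf}) with $b_0\ge\alpha_0$ and $b_{i_1\ldots i_k}\ge\alpha_k$ converge if and only if
\begin{equation}\label{series}
\sum_{k=0}^\infty\alpha_kN^{-k/2}=\infty\qquad{\rm or}\qquad\sum_{k=0}^\infty\alpha_k\sqrt{\frac{\tau_k}{\sigma_k}}=\infty.
\end{equation}
If both series converge, there is a divergent fraction whose smallest element on level $k$ is equal to $\alpha_k$ for every $k.$
\end{thm}

The second series is considered only when the first one converges, and then $\sigma_k$ and $\tau_k$ are finite.

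\begin{proof}
Let $q=\sqrt N.$ Call a positive sequence $t_k$ {\it admissible} if $q^{-2}\le t_kt_{k+1}\le1$ for all $k.$ By Theorem 2 and Lemma 5 we have to show that both series converge if and only if $\sum\alpha_kt_k<\infty$ for an admissible sequence. The last statement will then follow as well, since the fraction built in the proof of Theorem 2 has $b_x=\alpha_{|x|}$ on the support of the flow.

Assume both series converge. The sums $\tau_k$ and $\sigma_{k+1}$ run over the same indices, and corresponding terms differ by a factor $q$ or $q^{-1}.$ The same holds for $\tau_{k+1}$ and $\sigma_k.$ Therefore $t_k=q^{-1/2}\sqrt{\tau_k/\sigma_k}$ is admissible, and $\sum\alpha_kt_k<\infty.$

Conversely, let $t_k$ be admissible and let $a_k=\alpha_kt_k$ be summable. Set $a_{-1}=0.$ We have
\begin{equation}\label{ratio}
q^{-2}\le\frac{t_{k+2}}{t_k}\le q^2.
\end{equation}
Hence $t_k\ge cq^{-k}$ for some $c>0,$ and the first series converges. Write $\tau_k=\tau_k^-+\tau_k^+,$ where the two parts collect the terms with $j<k$ and $j>k.$ Since $\sqrt{\tau_k}\le\sqrt{\tau_k^-}+\sqrt{\tau_k^+},$ we may treat them separately. We may also restrict $k$ to one parity. Below the index $i$ has the same parity as $k.$

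Let $y_k=q^kt_k.$ By (\ref{ratio}) this sequence is nondecreasing along the chosen parity. As $1/t_{i-1}\le q^2t_i,$ we have $\alpha_{i-1}q^{i-1}\le qa_{i-1}y_i$ for $i\ge1.$ Thus
$$\tau_k^-\le q^{1-k}\sum_{i\le k}a_{i-1}y_i,\qquad\sigma_k\ge q^k\sum_{i\ge k}\frac{a_i}{y_i},\qquad\alpha_k=q^k\frac{a_k}{y_k}.$$
Lemma 6 with $c_i=a_{i-1}$ shows that $\sum\alpha_k\sqrt{\tau_k^-/\sigma_k}<\infty.$

Now let $y_k=q^{-k}t_k,$ which is nonincreasing along the chosen parity. As $1/t_{i+1}\le q^2t_i,$ we have $\alpha_{i+1}q^{-i-1}\le qa_{i+1}y_i.$ Thus
$$\tau_k^+\le q^{1+k}\sum_{i\ge k}a_{i+1}y_i,\qquad\sigma_k\ge q^{-k}\sum_{i\le k}\frac{a_i}{y_i},\qquad\alpha_k=q^{-k}\frac{a_k}{y_k}.$$
Lemma 6, with $c_i=a_{i+1}$ and the order of the indices reversed, shows that $\sum\alpha_k\sqrt{\tau_k^+/\sigma_k}<\infty.$
\end{proof}

For regular sequences the test takes the form of Carleman's condition.

\begin{cor}
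If $\sum\sqrt{\alpha_k\alpha_{k+1}}=\infty,$ then (\ref{series}) holds. The two conditions are equivalent if $N^{-1}\le\alpha_{k+2}/\alpha_k\le N$ for all large $k.$
\end{cor}
\begin{proof}
For an admissible sequence we have
$$\alpha_kt_k+\alpha_{k+1}t_{k+1}\ge2\sqrt{\alpha_k\alpha_{k+1}/N},$$
which gives the first statement. For the second, set $t_k=N^{-1/4}\sqrt{\alpha_{k+1}/\alpha_k}$ for large $k,$ and define the remaining terms by $t_k=1/t_{k+1}.$ This sequence is admissible, and $\alpha_kt_k=N^{-1/4}\sqrt{\alpha_k\alpha_{k+1}}$ for large $k.$
\end{proof}

\noindent{\bf Remark.} Let $N\ge2,$ $\alpha_{2j}=1$ and $\alpha_{2j+1}=(j+1)^{-s}.$ The series $\sum\alpha_k$ diverges for every $s,$ while the test $\sum\alpha_k\alpha_{k+1}=\infty$ applies for $s\le1.$ By Corollary 2 these minima force convergence exactly when $s\le2.$

\section{Complex elements}
The definition (\ref{Q}) makes sense whenever ${\rm Re}\,b_x>0.$ As in the classical case, we pass from positive to complex elements by Vitali's theorem. The estimate (\ref{inf}) supplies the converse implication.

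\begin{thm}
Let $b_x\ne0$ and $|\arg b_x|\le\varphi$ for all $x\in T,$ where $0<\varphi<\pi/2.$ Then for every $x$ the sequences $Q_{2n}(x)$ and $Q_{2n+1}(x)$ have finite limits. The fraction and all its tails converge if and only if the fraction with the elements $|b_x|$ converges.
\end{thm}
\begin{proof}
In the strip $\Omega=\{\zeta:|{\rm Re}\,\zeta|<\pi/(2\varphi)\}$ consider the elements
$$b_x(\zeta)=|b_x|\exp(i\zeta\arg b_x).$$
They have positive real parts. Hence the corresponding functions $Q_n(x;\zeta)$ are holomorphic and have positive real parts too. At $\zeta=1$ we get the given fraction, and at $\zeta=0$ the one with the elements $|b_x|.$

Let $F$ be a holomorphic function on $\Omega$ with ${\rm Re}\,F>0$ and $F(0)>0.$ By the Schwarz lemma applied to $(F-F(0))/(F+F(0))$ we have
\begin{equation}\label{schwarz}
K(\zeta)^{-1}F(0)\le|F(\zeta)|\le K(\zeta)F(0),
\end{equation}
where $K$ is a continuous function independent of $F.$ So for fixed $x$ the sequence $Q_n(x;\zeta)$ is locally bounded in $\Omega.$ On the imaginary axis the elements are positive, and its even and odd parts converge by Lemma 1. By Vitali's theorem they converge in $\Omega.$

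Assume the fraction converges at $\zeta=0.$ For imaginary $\zeta$ the ratios $b_x(\zeta)/|b_x|$ lie between $e^{-\varphi|\zeta|}$ and $e^{\varphi|\zeta|}.$ By Corollary 1 and Lemma 1 all tails converge on the imaginary axis, and consequently at $\zeta=1.$

Assume the fraction diverges at $\zeta=0.$ By (\ref{inf}) there is a vertex $x$ with $K(1)Q^-(x;0)<K(1)^{-1}Q^+(x;0).$ In view of (\ref{schwarz}) the limits of $Q_{2n}(x;1)$ and $Q_{2n+1}(x;1)$ have different absolute values.
\end{proof}

\section{Essential selfadjointness of Jacobi matrices on trees}
Let $\lambda_x>0$ for $x\in T\setminus\{o\}.$ Consider the symmetric operator
$$Jv(x)=\lambda_xv(x')+\sum_{y'=x}\lambda_yv(y)$$
on the finitely supported functions in $\ell^2(T).$ The first term is omitted for $x=o.$ Define $b_x$ by
$$b_o=1,\qquad b_xb_{x'}=\lambda_x^{-2}.$$

\begin{thm}
The operator $J$ is essentially selfadjoint if and only if the fraction with the elements $b_x$ converges, i.e.\ if and only if every flow has infinite energy.
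\end{thm}
\begin{proof}
The operator $J$ is real, so its defect indices are equal. Hence it is essentially selfadjoint if and only if the equation $Jv=iv,$ understood pointwise, has no nonzero solution in $\ell^2(T).$ Substitute
$$v(x)=i^{-|x|}\sqrt{b_x}\,f(x),\qquad f(o')=0.$$
The equation turns into (\ref{eq}), and $\|v\|^2=\sum b_x|f(x)|^2.$

If the fraction diverges, then $f=g-h$ is a nonzero solution with $f(o')=0.$ By Lemma 3 we have $\sum b_xf(x)^2<\infty.$ So $J$ is not essentially selfadjoint.

Assume the fraction converges. Let $f$ satisfy (\ref{eq}), $f(o')=0$ and $\sum b_x|f(x)|^2<\infty.$ We apply Lemma 2 to $S=\{x:|x|\le n\}.$ Take $(f_1,f_2)=(g_n,f)$ for even $n$ and $(f_1,f_2)=(f,g_n)$ for odd $n.$ In both cases $M$ vanishes on level $n+1.$ Thus
$$\sum_{x\in T}b_xf(x)g_n(x)=\begin{cases} f(o), & n\ {\rm even},\\ 0, & n\ {\rm odd}.\end{cases}$$
The same lemma with $f_1=f_2=g_n$ gives $\sum b_xg_n(x)^2=g_n(o)\le1/b_o.$ The sequence $g_n$ is therefore bounded in the space $\ell^2$ with the weights $b_x.$ It converges pointwise to $g=h,$ hence weakly. We conclude that $f(o)=0.$

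For every successor $y$ of $o$ the function $f$ now solves the same problem on $T_y,$ with $f(y')=0.$ The tail at $y$ converges by Lemma 1, so $f(y)=0.$ By induction $f$ vanishes on $T.$
\end{proof}

\noindent{\bf Remark.} If $T$ has one end, Theorems 3 and 6 show that $J$ fails to be essentially selfadjoint exactly when (\ref{ray}) holds for the only ray. Dropping the inner sum in (\ref{ray}) gives \cite[Theorem 4]{sz}.
\medskip

For the adjacency operator we have $\lambda_x=b_x=1.$

\begin{cor}
\begin{enumerate}
\item[(i)] The adjacency operators of all subtrees of $T$ are essentially selfadjoint if and only if $\sum_{x\in S}u(x)^2=\infty$ for every flow on $T.$
\item[(ii)] Let $n_k$ be positive integers. Consider all trees in which every vertex on level $k$ has at most $n_k$ successors. Their adjacency operators are all essentially selfadjoint if and only if $\sum t_k=\infty$ for every positive sequence satisfying (\ref{adm}).
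\end{enumerate}
\end{cor}
\begin{proof}
(i) If the adjacency operator of a subtree is not essentially selfadjoint, then by Theorem 6 this subtree carries a flow of finite energy. It is also a flow on $T,$ and $\sum u(x)^2<\infty.$ Conversely, let $\sum u(x)^2<\infty$ for a flow on $T.$ Regarded as a flow on its support $S,$ it has the energy $\sum u(x)^2.$ So the adjacency operator of $S$ is not essentially selfadjoint.

(ii) The trees in question are the subtrees of the tree with exactly $n_k$ successors on level $k.$ It suffices to combine (i) with Lemma 5 for $\alpha_k=1.$
\end{proof}

\noindent{\bf Remark.} The flow constructed in Lemma 5 is supported on a spherically symmetric subtree. Hence, if every spherically symmetric tree in the class of Corollary 3(ii) has an essentially selfadjoint adjacency operator, then so does every tree in this class.

\end{document}
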